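\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ind}{\mathrm{Ind}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Harmonic maps from $\mathbb{S}^m$ to $\mathbb{S}^n$ with low Morse index}
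\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the stationary harmonic maps $\bbS^m\to\bbS^n$ of Morse index
at most $m+1$, for all $m\geq n\geq7$. Apart from the constants, they are
the radial projections $x\mapsto Lx/|Lx|$, where
$L:\R^{m+1}\to\R^{n+1}$ is an orthogonal projection. The threshold is
sharp. In particular, a smooth map attains El Soufi's lower bound $m+1$
only if it is an isometry; this was previously known only for $m\leq n$.
The proof characterises the radial projections by the least eigenvalue of
their Jacobi operator, using a Bochner identity corrected by a tangential
divergence. We also construct, for every $m\geq5$, a smooth harmonic map
$\bbS^m\to\bbS^4$ of index exactly $m+2$. Hence the least index of a
non-constant smooth harmonic map $\bbS^7\to\bbS^4$ is $8$ or $9$, whereas
the quaternionic Hopf fibration has index $45$.
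\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Context}
Xin~\cite{Xin} observed that the conformal vector fields of $\bbS^m$,
$m\geq3$, destabilise every non-constant smooth harmonic map defined on
this sphere. El Soufi~\cite{ElSoufi} showed that they give $m+1$
independent eigensections of the Jacobi operator, with eigenvalue $2-m$.
The Morse index is therefore at least $m+1$, and one would like to know
the maps for which equality holds. The question also arises in regularity
theory. Li~\cite{LiGeneric} proved, under natural assumptions on the
target, that in the first dimension where singularities occur, generic
boundary data allow only tangent maps whose links have least index.

For maps $\bbS^3\to\bbS^2$, Rivi\`ere~\cite{Riviere} proved that equality
forces a factorisation through the Hopf fibration. His theorem was extended
to maps $\bbS^{2n+1}\to\C P^n$ by Lara~\cite{Lara} and by Chen, Wang and
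Zhang~\cite{CWZ}; see also Surkov~\cite{Surkov}. These arguments rest on
the parallel complex structure of the target, and do not apply to $\bbS^n$
with $n\geq3$.

For smooth maps $\bbS^m\to\bbS^n$, the answer is known when $m\leq n$.
Nakajima~\cite{Nakajima} proved that for $m=n$ only the isometries have
index $m+1$, and Li~\cite{LiOptimal} proved that for $m<n$ the index is at
least $m+2$; see~\cite[Section~2]{LiGeneric}. To our knowledge, no case
with $m>n\geq3$ has been settled. In this range, Lara and
Loubeau~\cite{LaraLoubeau} found that the Hopf fibrations
$\bbS^7\to\bbS^4$ and $\bbS^{15}\to\bbS^8$ have indices $45$ and $153$.
They left open whether harmonic maps of smaller index exist between these
spheres, and asked for the least index.

The range $m>n$ has a specific difficulty. If $L:\R^{m+1}\to\R^{n+1}$ is
linear and $LL^{\mathsf t}=\mathrm{Id}$, we call
\[
    \pi_L:\bbS^m\to\bbS^n,\qquad \pi_L(x)=\frac{Lx}{|Lx|},
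\]
a \emph{radial projection}. It is an isometry if $m=n$. If $m>n$, it is a
stationary harmonic map with a singular set of codimension $n+1$, and its
index is \emph{smaller} than $m+1$. Any integral estimate which does not
see small singular sets must leave room for these maps. We shall find one
for which they are exactly the equality cases.

\subsection{Main results}
Our main theorem allows singularities.

\begin{theorem}\label{thm:index}
    Let $m\geq n\geq7$, and let $u:\bbS^m\to\bbS^n$ be a non-constant
    stationary harmonic map. Then either $u$ is a radial projection and
    $\Ind(u)=n+1$, or
    \[
        \Ind(u)\geq m+2 .
    \]
    For every such pair $(m,n)$, the value $m+2$ is attained by a
    stationary harmonic map.
\end{theorem}

\begin{corollary}
    Let $m\geq n\geq7$. A smooth harmonic map $\bbS^m\to\bbS^n$ has index
    $m+1$ if and only if $m=n$ and it is an isometry. In particular, every
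    non-constant smooth harmonic map $\bbS^{15}\to\bbS^8$ has index at
    least $17$.
\end{corollary}

Karpukhin and Stern~\cite{KS} constructed by min-max a non-constant
stationary harmonic map of index at most $n+1$ from any closed manifold of
dimension at least three to $\bbS^n$, $n\geq3$. Theorem~\ref{thm:index}
identifies this map when the domain is $\bbS^m$ and $m\geq n\geq7$: it is a
radial projection.

Theorem~\ref{thm:index} is deduced from a sharp bound on the bottom
$\lambda_1(u)$ of the Jacobi spectrum.

\begin{theorem}\label{thm:eigenvalue}
    Let $m\geq n\geq7$, and let $u:\bbS^m\to\bbS^n$ be a non-constant
    stationary harmonic map whose singular set $\Sigma$ satisfies
    $\cH^{m-4}(\Sigma)=0$. Then $\lambda_1(u)\leq2-m$, with equality if and
    only if $u$ is a radial projection.
\end{theorem}

Schoen and Uhlenbeck~\cite{SU} and Lin and Wang~\cite{LinWang} test the
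second variation with the conformal fields of the target multiplied by
$|du|$, and then apply the Bochner formula and a Kato inequality. We keep
this scheme, but replace $|du|$ by $|u^\ast h|^{1/2}$, where $h$ is the
metric of the target. The main new ingredient is a second identity,
obtained by contracting the Gauss equation of $u^\ast h$ with $u^\ast h$
itself. It takes the form of a divergence which is tangent to the sphere,
so its integral vanishes in every dimension $m$. The use of such a null
Lagrangian is in the spirit of Lin's proof~\cite{Lin} that $x/|x|$
minimises the energy. A suitable combination of the two identities has a
pointwise sign, and vanishes only for radial projections.

Our second main result concerns the quaternionic dimensions.

\begin{theorem}\label{thm:example}
    For every $m\geq5$ there is a smooth null-homotopic harmonic map
    $\bbS^m\to\bbS^4$ of Morse index exactly $m+2$. In particular, the
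    least index of a non-constant smooth harmonic map $\bbS^7\to\bbS^4$ is
    $8$ or $9$, and it is not attained by the Hopf fibration.
\end{theorem}

These maps are joins in the sense of Smith~\cite{SmithJoin}. They are
analogues of the first degree-zero self-map of Bizo\'n and
Chmaj~\cite{BC}; see also~\cite{CW}. What matters here is that their full
index, and not only their equivariant index, can be computed.

We do not settle the case $3\leq n\leq6$, $m>n$, because our proof of the
algebraic Lemma~\ref{lem:algebra} needs $n\geq7$. In particular, we do not
decide between $8$ and $9$ above. We also do not know whether the value
$m+2$ in Theorem~\ref{thm:index} is attained by a smooth map.

\subsection{Organisation}
Section~2 collects the facts we need on stationary maps and their second
variation. Section~3 computes the index of the model maps and proves
Theorem~\ref{thm:example}. Section~4 establishes the corrected Bochner
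identity and proves Theorems~\ref{thm:eigenvalue} and~\ref{thm:index}.

\section{Preliminaries}
\subsection{Harmonic maps and Morse index}
All spheres are unit round spheres. Let $u:\bbS^m\to\bbS^n\subset\R^{n+1}$
be a stationary harmonic map, and write $e=|du|^2$. It is smooth outside a
closed set $\Sigma$ with $\cH^{m-2}(\Sigma)=0$~\cite{Evans}. The
monotonicity formula (see~\cite{LinWangBook}) gives
\begin{equation}\label{eq:morrey}
    \int_{B_r}e\leq Cr^{m-2}\qquad\text{for every ball }B_r\subset\bbS^m .
\end{equation}
A \emph{section} is a map $w\in W^{1,2}\cap L^\infty(\bbS^m,\R^{n+1})$ with
$\langle w,u\rangle=0$. The second variation of the energy is
\begin{equation}\label{eq:Q}
    Q(w)=Q_u(w)=\int_{\bbS^m}|dw|^2-e|w|^2 ,
\end{equation}
and we denote the associated Jacobi operator by $\cJ$. The index $\Ind(u)$
is the supremum of the dimensions of the spaces of sections on which $Q$ is
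negative definite, and $\lambda_1(u)=\inf Q(w)/\|w\|^2_{L^2}$. Since
$\Sigma$ has zero capacity, both can be computed with smooth sections
compactly supported in $\bbS^m\setminus\Sigma$.

\begin{lemma}\label{lem:singular}
    If $m\geq n\geq7$ and $\Ind(u)<\infty$, then $\cH^{m-4}(\Sigma)=0$.
\end{lemma}
\begin{proof}
    Sections with disjoint supports are $Q$-orthogonal, so all but at most
    $\Ind(u)$ points have a neighbourhood on which $u$ is stable. A stable
    stationary harmonic map from an $m$-manifold to $\bbS^n$, $n\geq7$, has
    a singular set of Hausdorff dimension at most $m-7$
    \cite[Theorem~1.1]{LiOptimal}. (The earlier bound $m-6$
    of~\cite{LinWang} would also suffice.)
\end{proof}

\begin{lemma}\label{lem:cutoff}
    If $m\geq5$ and $\cH^{m-4}(\Sigma)=0$, there are Lipschitz functions
    $0\leq\eta_j\leq1$, compactly supported in $\bbS^m\setminus\Sigma$,
    such that $\int e|\nabla\eta_j|^2\to0$ and $\eta_j=1$ on any given
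    compact subset of $\bbS^m\setminus\Sigma$ for large $j$.
\end{lemma}
\begin{proof}
    Cover $\Sigma$ by finitely many balls $B_{r_i}$ centred on $\Sigma$,
    with $\sum r_i^{m-4}<1/j$. Let $\eta_j$ be the minimum of cut-off
    functions which vanish on $B_{r_i}$, equal $1$ outside $B_{2r_i}$, and
    have gradient at most $1/r_i$. By~\eqref{eq:morrey},
    $\int e|\nabla\eta_j|^2\leq C\sum r_i^{m-4}$.
\end{proof}

\subsection{Conformal vector fields}
Let $U(x)=u(x/|x|)$. For $a\in\R^{m+1}$, the derivative $\partial_aU$ is a
Jacobi field of $U$, homogeneous of degree $-1$. Its restriction $v_a$ to
the sphere therefore satisfies
\begin{equation}\label{eq:va}
    \cJ v_a=(2-m)v_a\qquad\text{on }\bbS^m\setminus\Sigma .
\end{equation}
These are the eigensections of Xin and El Soufi.

For $b\in\R^{n+1}$, put $Y_b=b-\langle b,u\rangle u$. Summing over an
orthonormal basis gives $\sum|Y_b|^2=n$ and $\sum|dY_b|^2=2e$, so
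$\sum Q(fY_b)=\int n|\nabla f|^2-(n-2)ef^2$. Consequently, if
$\lambda_1(u)\geq2-m$, then
\begin{equation}\label{eq:stability}
    \frac{n-2}{n}\int_{\bbS^m}ef^2\leq\int_{\bbS^m}|\nabla f|^2+(m-2)f^2
\end{equation}
for every Lipschitz function $f$.

\subsection{Cylindrical maps}
Write $x=(y,z)\in\R^k\times\R^{m+1-k}$, $r=|y|$ and $\omega=y/r$. Suppose
that $u(x)=u'(\omega)$ for a map $u':\bbS^{k-1}\to\bbS^n$. Let $\nabla^z$
be the part of the gradient on $\bbS^m$ which is orthogonal to the spheres
$\{z=\mathrm{const}\}$. Then
\begin{equation}\label{eq:separation}
    Q_u(w)=\int_{\bbS^m}|\nabla^zw|^2
    +r^{-2}\bigl(|d_\omega w|^2-|du'|^2|w|^2\bigr).
\end{equation}
This leads us to the following forms on functions $f=f(z)$:
\[
    \cB_\lambda(f)=\int_{\bbS^m}|\nabla f|^2+\lambda r^{-2}f^2 .
\]

\begin{lemma}\label{lem:cylinder}
    Let $3\leq k\leq m$ and $\lambda=\gamma(\gamma+k-2)$, with
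    $\gamma>1-k/2$. The eigenvalues of $\cB_\lambda$ are
    $(\gamma+j)(\gamma+j+m-1)$ for $j=0,1,2,\ldots$. The eigenspace for
    $j=0$ is spanned by $r^\gamma$, and that for $j=1$ by the $m+1-k$
    functions $r^\gamma z_i$.
\end{lemma}
\begin{proof}
    By Hardy's inequality the form is closed and bounded below on
    $W^{1,2}$, and this space contains $r^\gamma p(z)$ for every polynomial
    $p$. A direct computation gives
    \[
        r^{-\gamma}(-\Delta_{\bbS^m}+\lambda r^{-2})(r^\gamma p)
        =-\Delta_zp+(\gamma+z\cdot\partial_z)(\gamma+z\cdot\partial_z+m-1)p .
    \]
    This operator is triangular with respect to the degree of $p$, and the
    functions $r^\gamma p$ are dense in $L^2$.
\end{proof}

For $k\geq5$ we may take $\gamma=-1$. Thus the first two eigenvalues of
$\cB_{3-k}$ are $2-m$ and $0$.

\section{Morse index of some equivariant maps}
\subsection{Radial projections and equator maps}

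\begin{proposition}\label{prop:models}
    Let $m\geq n\geq7$. A radial projection $\bbS^m\to\bbS^n$ has index
    $n+1$ and $\lambda_1=2-m$. The equator map $(y,z)\mapsto(y/|y|,0)$,
    where $y\in\R^n$, has index $m+2$.
\end{proposition}
\begin{proof}
    In both cases $u'$ is smooth. By~\eqref{eq:separation}, $Q_u$ is the
    direct sum of the forms $\cB_\lambda$, where $\lambda$ runs over the
    Jacobi spectrum of $u'$. Only negative $\lambda$ contribute to the
    index.

    The identity of $\bbS^{k-1}$ has a single negative eigenvalue $3-k$, of
    multiplicity $k$~\cite{SmithIndex}. Taking $k=n+1$ proves the first
    claim. For the equator map, $k=n$, and the tangential sections
    contribute $n$ to the index. On normal sections the Jacobi operator of
    $u'$ is $-\Delta-(n-1)$, whose only negative eigenvalue $1-n$ is
    simple. As $n\geq7$, the equation $\gamma(\gamma+n-2)=1-n$ has a root
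    $\gamma\in[-2,-1)$. By Lemma~\ref{lem:cylinder}, this eigenvalue
    contributes $1+(m+1-n)$.
\end{proof}

\subsection{A null-homotopic map into \texorpdfstring{$\bbS^4$}{the four-sphere}}
Let $q=m-4\geq1$ and write $x=(y,z)\in\R^4\times\R^{q+1}$. Put $r=|y|$,
$s=|z|$, $\omega=y/r$ and $\sigma=s^2/r^2\in[0,\infty]$. In these
coordinates
\begin{equation}\label{eq:laplacian}
    r^2\Delta_{\bbS^m}=4\sigma(1+\sigma)\partial_\sigma^2
    +2(q+1)\partial_\sigma+\Delta_{\bbS^3}+\sigma^{-1}\Delta_{\bbS^q}.
\end{equation}
We consider maps of the form
\begin{equation}\label{eq:ansatz}
    u=\bigl(\cos\theta(\sigma)\,\omega,\ \sin\theta(\sigma)\bigr)
    \in\R^4\times\R .
\end{equation}
Their energy density is $|\nabla\theta|^2+3r^{-2}\cos^2\theta$, so the
harmonic map equation is
\begin{equation}\label{eq:ode}
    4\sigma(1+\sigma)\theta''+2(q+1)\theta'+\tfrac32\sin2\theta=0 .
\end{equation}

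\begin{lemma}\label{lem:profile}
    Equation~\eqref{eq:ode} has a solution $\theta\in C^1[0,\infty)$ such
    that
    \[
        0<\theta(0)<\frac\pi4,\qquad \theta'<0,\qquad \theta''>0,\qquad
        \lim_{\sigma\to\infty}\theta=-\frac\pi2,
    \]
    and $\sigma\theta'$ is bounded.
\end{lemma}
\begin{proof}
    Let $P=s^{q+1}=(\sigma/(1+\sigma))^{(q+1)/2}\in[0,1)$. For
    $\theta\in C^1[0,\infty)$, equation~\eqref{eq:ode} is equivalent to
    \begin{equation}\label{eq:volterra}
        \theta'=-\frac{3I}{4(q+1)P},\qquad I=\int_0^P\sin2\theta\,dP .
    \end{equation}
    This Volterra equation has a unique global solution for each
    $\theta_0=\theta(0)$, depending continuously on $\theta_0$ in
    $C^1_{\mathrm{loc}}$. In the variable $P$ it reads
    \[
        \frac{d\theta}{dP}=-\kappa I,\qquad
        \kappa=\frac{3\sigma(1+\sigma)}{2(q+1)^2P^2}
        \leq\frac{3}{8P^2\log^2P}.
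    \]
    The inequality holds because
    $\sigma(1+\sigma)=(s^{-1}-s)^{-2}\leq(2\log s)^{-2}$. Note also that
    $\kappa\sim\frac38(1-P)^{-2}$ as $P\to1$.

    Let $\cA_1$ be the set of $\theta_0\in(0,\pi/4]$ for which $\theta'$
    vanishes before $\theta$ reaches $-\pi/2$. Let $\cA_2$ be the set for
    which $\theta$ reaches $-\pi/2$ before $\theta'$ vanishes. By
    uniqueness, $\theta'$ and $\sin2\theta$ never vanish together. Hence
    the two events cannot coincide, each occurs transversally, and $\cA_1$
    and $\cA_2$ are disjoint and relatively open.

    The linearisation of~\eqref{eq:ode} at $\theta=0$ has the non-real
    exponents $\frac12\pm\frac{i}{\sqrt2}$ at infinity. Its solutions
    oscillate, so all small $\theta_0$ belong to $\cA_1$.

    We claim that $\pi/4\in\cA_2$. While $\theta>0$, the function $I$ is
    positive and increasing. As $\kappa$ is not integrable near $1$,
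    $\theta$ has a first zero, at $P=1-\delta$ say. Suppose that
    $I(1-\delta)\leq\delta$. Then $I\leq\min(P,\delta)$ on $[0,1-\delta]$,
    and therefore
    \[
        \frac\pi4\leq\frac38J,\qquad
        J=\int_0^{1-\delta}\frac{\min(P,\delta)}{P^2\log^2P}\,dP .
    \]
    If $\delta\geq\frac12$, then $J\leq1/\log2<\frac32$. If
    $\delta<\frac12$, we integrate by parts and use
    $1/\log(1/P)\leq\frac{1+P}{2(1-P)}$ to obtain
    \begin{align*}
        J&=\frac{\delta}{(1-\delta)\log\frac1{1-\delta}}
        +\delta\int_\delta^{1-\delta}\frac{dP}{P^2\log(1/P)}\\
        &\leq\frac{2-\delta}{2(1-\delta)}
        +\frac\delta2\int_\delta^{1-\delta}
        \Bigl(\frac1{P^2}+\frac2P+\frac2{1-P}\Bigr)dP
        =\frac32+2\delta\log\frac{1-\delta}{\delta}.
    \end{align*}
    Since $\log t\leq\frac27(1+t)$ for all $t>0$, in both cases
    $\frac38J\leq\frac38(\frac32+\frac47)=\frac{87}{112}<\frac\pi4$. This is
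    a contradiction, so $I(1-\delta)>\delta$. As $|dI/dP|\leq1$, the
    function $I$ stays above a positive constant on $[1-\delta,1)$. Hence
    $\theta$ decreases to $-\infty$, which proves the claim.

    By connectedness, some $\theta_0\in(0,\pi/4)$ lies in neither set. The
    corresponding solution has $\theta'<0$ and decreases to a limit
    $\theta_\infty\geq-\pi/2$. Since $\int\kappa I\,dP<\infty$, we have
    $I(1)=0$, and in particular $\theta_\infty<0$. If
    $\theta_\infty>-\pi/2$, then $I\geq c(1-P)$ near $P=1$ for some $c>0$,
    and $\int\kappa I\,dP$ diverges. So $\theta_\infty=-\pi/2$. Moreover
    $I\leq1-P\leq C/\sigma$, so $\sigma\theta'$ is bounded.

    It remains to prove convexity. Where $\theta\leq0$, it follows at once
    from~\eqref{eq:ode}. Differentiating~\eqref{eq:ode} gives
    \begin{equation}\label{eq:ode2}
        4\sigma(1+\sigma)\theta'''+(2q+6+8\sigma)\theta''
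        =-3\theta'\cos2\theta .
    \end{equation}
    The right-hand side is positive while $0\leq\theta<\pi/4$. Hence
    $\sigma^{(q+3)/2}(1+\sigma)^{(1-q)/2}\theta''$ is increasing there. It
    tends to $0$ as $\sigma\to0$, because $\sigma\theta''$ is bounded near
    $0$. Thus $\theta''>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
    Define $u$ by~\eqref{eq:ansatz} and Lemma~\ref{lem:profile}. It is
    continuous on $\bbS^m$, satisfies $|du|\leq C/r$, and is harmonic
    outside the set $\{rs=0\}$, which has zero capacity. It is thus a
    continuous weakly harmonic map, and hence smooth
    (see~\cite{LinWangBook}). It omits the point $(0,1)$, so it is
    null-homotopic.

    \emph{Step 1: the scalar form.} By~\eqref{eq:Q}, $Q(w)$ is the sum of
    the values of $\cS(f)=\int|\nabla f|^2-ef^2$ on the components of $w$.
    The components of $u$ solve $\Delta f+ef=0$, and this has two
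    consequences.

    First, $\cos\theta$ is a positive solution of
    $-\Delta f+3r^{-2}f=ef$ on $\{r>0\}$. The first non-zero eigenvalue of
    $\bbS^3$ is $3$, so $\cS\geq0$ on functions whose average in $\omega$
    vanishes. If $\bar w$ denotes the average of $w$ in $\omega$, we obtain
    \begin{equation}\label{eq:average}
        Q(w)\geq\cS(\bar w).
    \end{equation}

    Second, among functions of $\sigma$ alone, $\sin\theta$ is an
    eigenfunction of $\cS$ with eigenvalue $0$ and exactly one zero. By
    Sturm's theorem it is the second eigenfunction. So $\cS\geq0$ on a
    hyperplane in the space of functions of $\sigma$.

    \emph{Step 2: separation of variables.} The group $\mathrm{SO}(4)$ acts
    on the domain and on the target, and commutes with $\cJ$. The map
    $w\mapsto\bar w$ is equivariant, with values in functions of $z$ into
    $\R^4\oplus\R$. By~\eqref{eq:average}, $Q\geq0$ on every isotypical
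    component except possibly the trivial and the standard ones. Put
    $\nu=(-\sin\theta\,\omega,\cos\theta)$. These two components are spanned
    by the sections
    \begin{align*}
        &H(z/s)\,f(\sigma)\,\nu &&(\text{type }0),\\
        &H(z/s)\bigl[f(\sigma)\langle b,\omega\rangle\nu
        +g(\sigma)(b-\langle b,\omega\rangle\omega,0)\bigr] &&(\text{type }1),
    \end{align*}
    where $b\in\R^4$ and $H$ is a spherical harmonic on $\bbS^q$, of degree
    $\ell$ say. Let $\lambda^\tau_1(\ell)\leq\lambda_2^\tau(\ell)\leq\cdots$
    be the eigenvalues of the resulting problem for the profile $f$ or
    $(f,g)$, in type $\tau$. The degree enters $Q$ only through the term
    $\ell(\ell+q-1)\int s^{-2}|w|^2$. Hence each $\lambda_i^\tau(\ell)$ is
    strictly increasing in $\ell$.

    When $\ell=0$, the average $\bar w$ is a fixed vector multiplied by a
    function of $\sigma$ which depends linearly on the profile. By Step~1,
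    \begin{equation}\label{eq:second}
        \lambda_2^\tau(0)\geq0,\qquad
        \lambda_2^\tau(\ell)>0\quad\text{for }\ell\geq1,\qquad \tau=0,1 .
    \end{equation}

    \emph{Step 3: type 1.} For $b\in\R^4$, the section $v_b$ has type $1$
    and $\ell=0$, so $\lambda_1^1(0)<0$ by~\eqref{eq:va}. For non-zero
    $b\in\R^4$ and $c\in\R^{q+1}$, the section
    $\langle c,z\rangle v_b-\langle b,y\rangle v_c$ is the Jacobi field
    induced by a rotation of the domain. It has type $1$ and $\ell=1$, with
    $g=(s/r)\cos\theta\neq0$. By~\eqref{eq:second} it must be the first
    eigensection, so $\lambda_1^1(1)=0$. Type $1$ therefore contributes
    exactly $4$ to the index.

    \emph{Step 4: type 0.} For $c\in\R^{q+1}$, the section $v_c$ has type
    $0$ and $\ell=1$. So $\lambda_1^0(0)<\lambda_1^0(1)<0$. On type $0$, the
    Jacobi operator acts on the coefficient of $\nu$ as
    $-\Delta-3r^{-2}\cos2\theta$. Let $\ell=2$ and $f=-\sigma\theta'>0$.
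    Equations~\eqref{eq:laplacian} and~\eqref{eq:ode2} give
    \[
        (-r^2\Delta-3\cos2\theta)(fH)=4\sigma\theta''H .
    \]
    As $\theta''>0$, the profile $f$ is a positive supersolution. Hence
    $Q\geq0$ on profiles compactly supported in $(0,\infty)$. These are
    dense, because $\{rs=0\}$ has zero capacity. So $\lambda_1^0(2)\geq0$,
    and by~\eqref{eq:second} type $0$ contributes exactly $1+(q+1)$.

    The index is thus $q+6=m+2$. The last assertion of the theorem follows
    from El Soufi's bound and from the value $45$ found
    in~\cite{LaraLoubeau}.
\end{proof}

\section{Harmonic maps with low Morse index}
\subsection{A corrected Bochner identity}
Let $\Omega=\{x\in\bbS^m\setminus\Sigma:du_x\neq0\}$. We work with the
harmonic map $U(x)=u(x/|x|)$ on the cone over $\Omega$. The operators
$\Delta$ and $\Div$ are now the Euclidean ones. Capital indices run from
$1$ to $m+1$, and are summed when repeated. Put $U_A=\partial_AU$ and
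$U_{AB}=\nabla_AU_B$, where $\nabla$ is the pullback connection. Then
$U_{AB}=U_{BA}$ and $U_{AA}=0$. Define
\[
    G_{AB}=\langle U_A,U_B\rangle,\qquad
    T_{ABC}=\langle U_{AB},U_C\rangle,\qquad
    e=\tr G,\qquad N=|G|^2,\qquad F=N^{1/4}.
\]
We shall use the vector fields
\[
    S_A=T_{ABB}=\tfrac12\partial_Ae,\qquad
    V_A=G_{BC}T_{ABC}=\tfrac14\partial_AN,\qquad
    X_A=G_{AB}S_B-G_{BC}T_{BCA},
\]
and the scalars
\[
    T_1=T_{ABC}T_{ABC},\qquad T_2=T_{ABC}T_{ACB},\qquad
    D=G_{BC}\langle U_{AB},U_{AC}\rangle .
\]
Since $x^AU_A=0$, we have
\begin{equation}\label{eq:tangent}
    \langle X,x\rangle=0 .
\end{equation}

\begin{lemma}\label{lem:identity}
    We have
    \begin{align}
        \Div V&=T_1+T_2+D+\tr G^3-eN,\label{eq:divV}\\
        \Div X&=|S|^2-2T_2+D+\tr G^3-eN.\label{eq:divX}
    \end{align}
    Consequently,
    \begin{equation}\label{eq:key}
        (n-1)\Bigl(F\Delta F+\frac{n-2}{n}\,eF^2\Bigr)
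        =\Div\bigl(F^{-2}X\bigr)+F^{-2}(\cF+\cK),
    \end{equation}
    where
    \begin{align*}
        \cK&=(n-2)\bigl(\tr G^3-\tfrac1n\,eN\bigr),\\
        \cF&=(n-2)(D+T_2)+(n-1)T_1+3T_2-|S|^2
        -3(n-1)\frac{|V|^2}{N}+2\frac{\langle V,X\rangle}{N}.
    \end{align*}
\end{lemma}
\begin{proof}
    We have $\partial_AG_{BC}=T_{ABC}+T_{ACB}$. Since $T_{AAB}=0$, this
    gives $\partial_AG_{AB}=S_B$, which is the conservation of the
    stress-energy tensor. The Ricci identity for the target $\bbS^n$ reads
    \begin{equation}\label{eq:ricci}
        \nabla_AU_{BC}-\nabla_BU_{AC}=G_{BC}U_A-G_{AC}U_B ,
    \end{equation}
    and its trace is $\nabla_AU_{AB}=G_{AB}U_A-eU_B$. Hence
    \[
        \Div V=(T_{ABC}+T_{ACB})T_{ABC}+D
        +G_{BC}\langle G_{AB}U_A-eU_B,U_C\rangle ,
    \]
    which is~\eqref{eq:divV}. Similarly,
    \[
        \Div X=|S|^2+D-(T_{ABC}+T_{ACB})T_{BCA}
        +G_{AB}\langle\nabla_AU_{CB}-\nabla_CU_{AB},U_C\rangle .
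    \]
    The third term is $-2T_2$. By~\eqref{eq:ricci}, the last one is
    $\tr G^3-eN$. This proves~\eqref{eq:divX}. Finally,
    \[
        F\Delta F=F^{-2}\Bigl(\Div V-3\frac{|V|^2}{N}\Bigr),\qquad
        \Div(F^{-2}X)=F^{-2}\Bigl(\Div X-2\frac{\langle V,X\rangle}{N}\Bigr),
    \]
    and~\eqref{eq:key} follows by substitution.
\end{proof}

The matrix $G$ is non-negative and has rank at most $n$. By Chebyshev's sum
inequality, $\cK\geq0$, with equality if and only if $G$ has $n$ equal
non-zero eigenvalues. We now show that $\cF$ has the same sign.

\begin{lemma}\label{lem:algebra}
    Let $n\geq7$. Then $\cF\geq0$ and $|X|^2\leq C(n)N\cF$. At a point
    where $\cF=\cK=0$, the vector $\zeta=V/N$ lies in $\ker dU$, and
    \begin{equation}\label{eq:equality}
        U_{AB}=\zeta_AU_B+\zeta_BU_A .
    \end{equation}
\end{lemma}
\begin{proof}
    At the given point, choose orthonormal coordinates in which $G$ is
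    diagonal, with non-zero eigenvalues $\mu_1,\ldots,\mu_\rho$, where
    $\rho\leq n$. The indices $i,j,k$ range over $1,\ldots,\rho$, and Greek
    indices over the remaining values. In this proof all sums are written
    out. We have $T_{AB\alpha}=0$, $X_\alpha=0$ and
    \[
        S_A=\sum_jT_{Ajj},\qquad V_A=\sum_j\mu_jT_{Ajj},\qquad
        X_k=\sum_{i\neq k}(\mu_kT_{kii}-\mu_iT_{iik}).
    \]
    The vectors $U_k/\sqrt{\mu_k}$ are orthonormal. Bessel's inequality
    gives $D\geq\sum_{A,j,k}\frac{\mu_j}{\mu_k}T_{Ajk}^2$, that is,
    \begin{equation}\label{eq:bessel}
        D+T_2\geq\frac12\sum_{A,j,k}
        \frac{(\mu_jT_{Ajk}+\mu_kT_{Akj})^2}{\mu_j\mu_k}.
    \end{equation}
    Inserting~\eqref{eq:bessel} in $\cF$ bounds it below by a quadratic
    form in $T$. This form, and $|X|^2/N$, are unchanged when all the
    $\mu_j$ are multiplied by a constant. So we may assume that
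    $N=\sum\mu_j^2=1$. The form is a sum of three kinds of blocks.

    \emph{(i) The components $T_{\alpha\beta k}$, the components
    $T_{\alpha jk}$ with $j\neq k$, and the components $T_{ijk}$ with
    distinct indices.} These do not occur in $S$, $V$ or $X$. Their
    contribution to $|T_2|$ is at most their contribution to $T_1$. Hence
    they contribute at least $n-4$ times the sum of their squares.

    \emph{(ii) For fixed $\alpha$, the components $\xi_j=T_{\alpha jj}$.}
    They contribute $2|\xi|^2$ to~\eqref{eq:bessel}, $2|\xi|^2$ to $T_1$ and
    $|\xi|^2$ to $T_2$. Their block is therefore
    \[
        \Bigl[n|\xi|^2-\Bigl(\sum_j\xi_j\Bigr)^2\Bigr]
        +3(n-1)\Bigl[|\xi|^2-\Bigl(\sum_j\mu_j\xi_j\Bigr)^2\Bigr]\geq0 .
    \]
    If it vanishes, all the $\xi_j$ are equal.

    \emph{(iii) For fixed $k$, the components $a=T_{kkk}$, $b_i=T_{kii}$
    and $c_i=T_{iik}$, where $i\neq k$.} From now on, sums are over
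    $i\neq k$, and have at most $n-1$ terms. These components contribute
    $a^2+2|b|^2+|c|^2$ to $T_1$ and $a^2+|b|^2+2\langle b,c\rangle$ to
    $T_2$. Put $p=V_k=\mu_ka+\sum\mu_ib_i$. Their block is
    \begin{align*}
        \cF_k={}&(3n-2)a^2+(4n-3)|b|^2+(n-1)|c|^2+6\langle b,c\rangle
        -\Bigl(a+\sum b_i\Bigr)^2-3(n-1)p^2\\
        &+2p\sum(\mu_kb_i-\mu_ic_i)
        +(n-2)\sum\frac{(\mu_kb_i+\mu_ic_i)^2}{\mu_i\mu_k}.
    \end{align*}
    If $\rho=1$, then $\cF_k=0$ and $X_k=0$, so assume that $\rho\geq2$.
    Set $\tilde a=a-\mu_kp$ and $\tilde b_i=b_i-\mu_ip$. Since $N=1$,
    \begin{equation}\label{eq:tilde}
        a^2+|b|^2-p^2=\tilde a^2+|\tilde b|^2,\qquad
        \mu_k\tilde a+\sum\mu_i\tilde b_i=0 .
    \end{equation}
    We also have
    \begin{gather*}
        a^2+n|b|^2-\Bigl(a+\sum b_i\Bigr)^2\geq\sum(b_i^2-2ab_i),\\
        p(\mu_kb_i-\mu_ic_i)=(a-\tilde a)b_i-(b_i-\tilde b_i)c_i .
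    \end{gather*}
    Using $n-1\geq6$ and $\mu_i\mu_k\leq1$, we obtain
    \begin{gather*}
        \cF_k\geq\sum(\mu_kb_i+\mu_ic_i)^2+\sum t_i,\\
        t_i=3\tilde a^2-2\tilde ab_i+b_i^2+4b_ic_i+6c_i^2
        +2\tilde b_ic_i+18\tilde b_i^2 .
    \end{gather*}
    We claim that $\cF_k\geq0$ and that, with $E=\cF_k^{1/2}$,
    \begin{equation}\label{eq:coercive}
        |\tilde b_i|+|\mu_k\tilde a|+|\mu_kb_i|+|\mu_ic_i|\leq C(n)E .
    \end{equation}

    Suppose first that $p\tilde a<0$. Then
    $-2\tilde ab_i\geq-2\tilde a\tilde b_i$, so
    \[
        t_i\geq2\tilde a^2+(b_i+2c_i)^2+c_i^2+16\tilde b_i^2 ,
    \]
    and the claim follows.

    Suppose now that $p\tilde a\geq0$. Multiplying the second identity
    in~\eqref{eq:tilde} by $p$ gives
    $\sum b_i\tilde b_i=|\tilde b|^2-\mu_kp\tilde a$. Hence
    \[
        \sum t_i=\frac23\mu_kp\tilde a+\sum\Bigl[\frac13(b_i-3\tilde a)^2
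        +\frac23(b_i+3c_i)^2+\frac23\tilde b_i(b_i+3c_i)
        +\frac{52}3\tilde b_i^2\Bigr].
    \]
    The bracket is positive definite in $b_i-3\tilde a$, $b_i+3c_i$ and
    $\tilde b_i$. So $\cF_k\geq0$. Moreover $\tilde b_i$, $b_i-3\tilde a$
    and $\mu_kb_i+\mu_ic_i$ are $O(E)$, and $\mu_kp\tilde a=O(E^2)$. In
    particular $3\tilde a=\mu_ip+O(E)$. Multiplying by $\mu_k^2\tilde a$
    gives
    \[
        3(\mu_k\tilde a)^2=O(E^2)+O(E)|\mu_k\tilde a| .
    \]
    Thus $\mu_k\tilde a=O(E)$. It follows that $\mu_kb_i=O(E)$, and then
    that $\mu_ic_i=O(E)$. This proves the claim.

    All the blocks are non-negative, so $\cF\geq0$.
    By~\eqref{eq:coercive}, $X_k^2\leq C(n)\cF_k$, which gives the bound on
    $X$. Finally, suppose that $\cF=\cK=0$. Then $\rho=n$ and the $\mu_j$
    are equal. By~\eqref{eq:coercive}, $b=c=\tilde b=0$ and $\tilde a=0$,
    whence $p=0$ and $a=0$. The components in (i) vanish too. The only
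    remaining ones are $T_{\alpha jj}=T_{j\alpha j}$, which are independent
    of $j$ and so equal $\zeta_\alpha\mu_j$. As the $U_j$ span the tangent
    space of $\bbS^n$, this is~\eqref{eq:equality}.
\end{proof}

\subsection{The least eigenvalue}

\begin{proof}[Proof of Theorem~\ref{thm:eigenvalue}]
    By Proposition~\ref{prop:models}, it is enough to show that $u$ is a
    radial projection if $\lambda_1(u)\geq2-m$. Assume this inequality. The
    set $\bbS^m\setminus\Sigma$ is connected and $u$ is not constant, so
    $\Omega$ is not empty.

    \emph{Step 1: $\cF=\cK=0$ on $\Omega$.} Let $\eta$ be a Lipschitz
    function compactly supported in $\Omega$. As $F$ is homogeneous of
    degree $-1$, we have $\Delta F=\Delta_{\bbS^m}F-(m-2)F$ on the sphere.
    Hence~\eqref{eq:stability}, with $f=\eta F$, becomes
    \[
        \int_{\bbS^m}\eta^2\Bigl(F\Delta F+\frac{n-2}{n}\,eF^2\Bigr)
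        \leq\int_{\bbS^m}F^2|\nabla\eta|^2 .
    \]
    By~\eqref{eq:tangent}, the Euclidean divergence of $F^{-2}X$ agrees with
    its divergence on $\bbS^m$. Inserting~\eqref{eq:key} and integrating by
    parts, we find
    \[
        \int_{\bbS^m}\eta^2F^{-2}(\cF+\cK)
        \leq\int_{\bbS^m}(n-1)F^2|\nabla\eta|^2
        +2\eta F^{-2}\langle X,\nabla\eta\rangle .
    \]
    Lemma~\ref{lem:algebra} gives $F^{-2}|X|\leq C\cF^{1/2}$. By Young's
    inequality,
    \begin{equation}\label{eq:caccioppoli}
        \int_{\bbS^m}\eta^2F^{-2}(\cF+\cK)
        \leq C\int_{\bbS^m}F^2|\nabla\eta|^2 .
    \end{equation}

    Take $\eta=\eta_j\,\chi(F/\varepsilon)$, where $\eta_j$ is given by
    Lemma~\ref{lem:cutoff} and $\chi$ is a cut-off function equal to $0$ on
    $[0,1]$ and to $1$ on $[2,\infty)$. The function $F$ is a norm of $dU$,
    so it is Lipschitz on the support of $\eta_j$. Since $F^2\leq e$, the
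    right-hand side of~\eqref{eq:caccioppoli} is at most
    \[
        C\int_{\bbS^m}e|\nabla\eta_j|^2
        +C_j\,\cH^m\bigl(\{\varepsilon<F<2\varepsilon\}\bigr).
    \]
    Let $\varepsilon\to0$ and then $j\to\infty$. As $\cF$ and $\cK$ are
    non-negative, both vanish on $\Omega$, and hence on the cone over
    $\Omega$.

    \emph{Step 2: integration.} On this cone, $G$ has $n$ equal non-zero
    eigenvalues $\lambda^2$, where $\lambda>0$ is smooth and homogeneous of
    degree $-1$. Equation~\eqref{eq:equality} holds with
    $\zeta=\nabla\log\lambda\in\ker dU$. It gives
    \[
        X=0,\qquad |S|^2=n^2\lambda^4|\zeta|^2,\qquad
        T_2=D=n\lambda^4|\zeta|^2 .
    \]
    So~\eqref{eq:divX} reduces to
    $0=n(n-1)\lambda^4(|\zeta|^2-\lambda^2)$, that is, $|\zeta|=\lambda$.

    Consider the $\R^{n+1}$-valued map $W=U/\lambda$. We have
    $\partial_A\partial_BU=U_{AB}-G_{AB}U$, so~\eqref{eq:equality} yields
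    \[
        \partial_A\partial_BW=M_{AB}U,\qquad
        M_{AB}=\partial_A\partial_B(\lambda^{-1})-\lambda^{-1}G_{AB}.
    \]
    Differentiate once more and take the part orthogonal to $U$. The
    symmetry of third derivatives gives $M_{AB}U_C=M_{AC}U_B$. Since $dU$
    has rank at least two, $M=0$. Thus $W$ is locally affine. Being
    homogeneous of degree one, it agrees with a linear map $L$ on the cone
    over any given component $\Omega_0$ of $\Omega$. From
    $L=\lambda^{-1}(dU-U\zeta^{\mathsf t})$ and $dU(\zeta)=0$, we get
    \[
        LL^{\mathsf t}=\lambda^{-2}
        \bigl(dU\,dU^{\mathsf t}+|\zeta|^2UU^{\mathsf t}\bigr)=\mathrm{Id}.
    \]
    Hence $u=\pi_L$ on $\Omega_0$, where $e=n/|Lx|^2\geq n$. This lower
    bound shows that $\Omega_0$ is closed in $\bbS^m\setminus\Sigma$. By
    connectedness, $\Omega_0=\bbS^m\setminus\Sigma$.
\end{proof}

\subsection{The index}

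\begin{proof}[Proof of Theorem~\ref{thm:index}]
    The index of the radial projections and the sharpness of the bound are
    given by Proposition~\ref{prop:models}. Suppose that $u$ is not a radial
    projection and has finite index. By Lemma~\ref{lem:singular},
    $\cH^{m-4}(\Sigma)=0$, and by Theorem~\ref{thm:eigenvalue},
    $\lambda_1(u)<2-m$.

    For a singular map the sections $v_a$ need not be independent. Choose
    coordinates $x=(y,z)\in\R^k\times\R^{m+1-k}$ in which
    $\{a:v_a=0\}$ is the $z$-space. We claim that there are smooth sections
    $w_0,w_1,\ldots,w_{m+1-k}$, compactly supported in
    $\bbS^m\setminus\Sigma$, such that
    \begin{equation}\label{eq:ws}
        Q(w_0)<(2-m)\|w_0\|^2,\qquad Q(w_i)<0\quad\text{for }i\geq1,
    \end{equation}
    where $w_0$ is even in every $z_l$, and $w_i$ is odd in $z_i$ and even in
    the other $z_l$.

    If $k=m+1$, the claim is just $\lambda_1(u)<2-m$. If $k\leq m$, then $U$
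    does not depend on $z$, so $u=u'(\omega)$ with $u'$ non-constant. The
    set $\Sigma$ consists of the $(m-k)$-sphere $\{y=0\}$ and the preimage
    of the singular set of $u'$. As $\cH^{m-4}(\Sigma)=0$, we have $k\geq5$.
    Suppose that $Q_{u'}(\phi)\geq(3-k)\|\phi\|^2$ for all smooth sections
    $\phi$ compactly supported in the regular set of $u'$.
    Then~\eqref{eq:separation} and Lemma~\ref{lem:cylinder} would give
    $\lambda_1(u)\geq2-m$, which is false. So some such $\phi$ satisfies
    $Q_{u'}(\phi)<(3-k)\|\phi\|^2$. Put
    \[
        w_0=\chi(r/\varepsilon)\,r^{-1}\phi(\omega),\qquad w_i=z_iw_0 ,
    \]
    with $\chi$ a smooth cut-off function as before. The functions $r^{-1}$
    and $r^{-1}z_i$ are eigenfunctions of $\cB_{3-k}$ with eigenvalues $2-m$
    and $0$. Hence~\eqref{eq:separation} gives~\eqref{eq:ws} for small
    $\varepsilon$. This proves the claim.

    Now consider the sections
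    \[
        w=\eta_jv_a+\sum_{i=0}^{m+1-k}t_iw_i,\qquad a\in\R^k,\quad t_i\in\R .
    \]
    For large $j$, $\eta_j=1$ near the supports of the $w_i$.
    By~\eqref{eq:va},
    \begin{align*}
        Q(\eta_jv_a,w_i)&=(2-m)\langle v_a,w_i\rangle_{L^2},\\
        Q(\eta_jv_a)&=(2-m)\|\eta_jv_a\|^2+\int|v_a|^2|\nabla\eta_j|^2 .
    \end{align*}
    The last integral tends to $0$ by Lemma~\ref{lem:cutoff}. The sections
    $v_a$ are even in every $z_l$. By parity, $Q(w)$ therefore converges, as
    a quadratic form in $(a,t)$, to
    \[
        (2-m)\|v_a+t_0w_0\|^2+t_0^2\bigl(Q(w_0)+(m-2)\|w_0\|^2\bigr)
        +\sum_{i\geq1}t_i^2\,Q(w_i).
    \]
    This form is negative definite, by~\eqref{eq:ws} and the injectivity of
    $a\mapsto v_a$ on $\R^k$. The same is true of $Q(w)$ for large $j$.
    Hence
    \[
        \Ind(u)\geq k+1+(m+1-k)=m+2 .\qedhere
    \]
\end{proof}

\end{document}
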